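\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\newcommand{\G}{{\mathbf G}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{\mathcal{M}^+}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Kernels for the sublinear Schur lemma]{The kernels for which the sublinear Schur lemma holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all nonnegative kernels $G$ with the property that, for every Radon measure $\sigma$, the inequality
\[ \Vert \G\nu \Vert_{L^q(\Omega,\sigma)} \le \varkappa \Vert \nu \Vert, \quad \nu \in \M(\Omega), \]
where $0<q<1$, is equivalent to the existence of a positive function $u\in L^q(\Omega,\sigma)$ with
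\[ u \ge \G(u^q\sigma). \]
Quinn and Verbitsky proved this equivalence for quasi-symmetric kernels obeying the weak maximum principle. Neither hypothesis is necessary. The exact condition is a maximum principle for the adjoint kernel along increasing sequences of compact sets, and it does not depend on $q$.

For quasi-symmetric kernels and finite measures $\sigma$, the condition reduces to the weak maximum principle for $G+1$. No such reduction exists in general: the symmetric $0$--$1$ matrices with this property form a non-Borel set. As an application, we find all power weights for which the equivalence holds for the equation $(-\Delta)^{\frac{\alpha}{2}}u=u^q\sigma$, $0<\alpha<n$, in $\R^n$ and in the ball.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout the paper, $\Omega$ is a locally compact Hausdorff space with a countable base, $\M(\Omega)$ is the cone of positive Radon measures on it, and $\Vert\nu\Vert=\nu(\Omega)$. A \textit{kernel} is a Borel function $G\colon\Omega\times\Omega\to[0,+\infty]$. The potential and the adjoint potential of a measure $\nu$ are
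\[ \G\nu(x)=\int_\Omega G(x,y)\,d\nu(y), \qquad \G^*\nu(y)=\int_\Omega G(x,y)\,d\nu(x). \]

Given $0<q<1$ and $\sigma\in\M(\Omega)$, we consider the $(1,q)$-inequality
\begin{equation}\label{ineq}
\Vert\G\nu\Vert_{L^q(\Omega,\sigma)}\le\varkappa\,\Vert\nu\Vert, \quad \forall\,\nu\in\M(\Omega).
\end{equation}
A \textit{supersolution} is a Borel function $u$ such that
\begin{equation}\label{super}
u\ge\G(u^q\sigma), \quad 0<u<+\infty \quad d\sigma\text{-a.e.}
\end{equation}
It is a \textit{solution} if $u=\G(u^q\sigma)$ $d\sigma$-a.e.

By an argument of Gagliardo \cite{G}, inequality \eqref{ineq} always produces a supersolution in $L^q(\Omega,\sigma)$. We say that $G$ has the \textit{Schur property} if the converse is true as well: for every $\sigma\in\M(\Omega)$, the existence of a supersolution $u\in L^q(\Omega,\sigma)$ implies \eqref{ineq} with some finite $\varkappa=\varkappa(\sigma)$.

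The main theorem of Quinn and Verbitsky \cite[Theorem 1.1]{QV} states that a lower semicontinuous kernel has this property if it is quasi-symmetric and obeys the weak maximum principle (see Sec.~\ref{background} for the definitions). If the kernel is also non-degenerate, they obtain a solution. They show by example that some symmetric kernels do not have the Schur property. The same two hypotheses accompany the lemma in later work on $(p,r)$-inequalities \cite{V1} and on pointwise estimates of solutions \cite{V2}; see the survey \cite{V3}.

Our goal is to replace these sufficient conditions with a necessary and sufficient one. For a nonempty compact set $K\subset\Omega$ and a continuous function $\psi\ge0$, let
\begin{equation}\label{h-def}
h_\psi(K)=\sup\Big\{\sup_\Omega\G^*\mu\colon\ \mu\in\M(K),\ \ \sup_K\G^*\mu+\int_\Omega\psi\,d\mu\le1\Big\}.
\end{equation}
The weak maximum principle for $\G^*$ says that $h_0(K)$ is bounded over all $K$. What matters for the Schur property is only that it be bounded along increasing sequences.

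\begin{theorem}\label{main-thm}
Let $0<q<1$, and let $G$ be a lower semicontinuous kernel with $G(x,x)>0$ for all $x\in\Omega$. The following are equivalent:
\begin{enumerate}
\item $G$ has the Schur property.
\item $\sup_j h_0(K_j)<+\infty$ for every sequence of compact sets $K_1\subset K_2\subset\cdots$.
\item For every $\sigma\in\M(\Omega)$, inequality \eqref{ineq} holds if and only if there is a solution $u\in L^q(\Omega,\sigma)$.
\end{enumerate}
Under these conditions there is at most one solution in $L^q(\Omega,\sigma)$.
\end{theorem}

For instance, the symmetric kernel $G(i,j)=2^{-i-j}$ on $\N=\{1,2,\dots\}$ has $h_0(K)=2^{\min K-1}$. It satisfies (2) and violates the weak maximum principle.

We deduce Theorem~\ref{main-thm} from a result in which nothing at all is assumed about the kernel. Let $C^+(\Omega)$ be the set of continuous functions $\psi\colon\Omega\to(0,+\infty)$.

\begin{theorem}\label{general-thm}
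Let $0<q<1$, and let $G$ be an arbitrary kernel. The following are equivalent:
\begin{enumerate}
\item $G$ has the Schur property.
\item $\sup_j h_\psi(K_j)<+\infty$ for every $\psi\in C^+(\Omega)$ and every sequence of compact sets $K_1\subset K_2\subset\cdots$.
\item For every $\psi\in C^+(\Omega)$ and every finite $\omega\in\M(\Omega)$ there is a constant $C$ such that
\[ \omega\big(\{\G\nu>t\,(\G\omega+\psi)\}\big)\le\frac{C}{t}\,\Vert\nu\Vert, \quad \forall\,\nu\in\M(\Omega),\ t>0. \]
\end{enumerate}
In particular, the Schur property for one $q\in(0,1)$ implies it for all $q\in(0,1)$.
\end{theorem}

For several standard classes of kernels, the criterion collapses to a single inequality. In particular, we can tell how close the hypothesis of \cite{QV} is to being necessary.

\begin{theorem}\label{special-thm}
Let $0<q<1$.
\begin{enumerate}
\item Let $G$ be quasi-symmetric. Then \eqref{ineq} is equivalent to the existence of a supersolution in $L^q(\Omega,\sigma)$ for every \emph{finite} measure $\sigma$ if and only if the kernel $G+1$ satisfies the weak maximum principle. If $\Omega$ has finite capacity, then $G$ has the Schur property if and only if $G$ itself satisfies the weak maximum principle.
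\item Let $G(x,y)=k(x-y)$ on $\R^n$, where $k\ge0$ is lower semicontinuous, $k(0)>0$, and $k(x)\to0$ as $|x|\to\infty$. Then $G$ has the Schur property if and only if it satisfies the weak maximum principle.
\item Let $G$ admit a reference function $g$, in the sense of Sec.~\ref{background}. Then $G$ has the Schur property if and only if $\sup_K h_g(K)<+\infty$, where $K$ runs over all compact sets.
\end{enumerate}
\end{theorem}

In general, the quantifier over sequences cannot be eliminated.

\begin{theorem}\label{borel-thm}
Let $\Omega$ be a countably infinite discrete space. The symmetric kernels $G\colon\Omega\times\Omega\to\{0,1\}$ which equal $1$ on the diagonal and have the Schur property form a non-Borel subset of $\{0,1\}^{\Omega\times\Omega}$.
\end{theorem}

Hence no condition built by countably many operations from inequalities between the entries can characterize the Schur property, even for symmetric matrices. The weak maximum principle is a condition of that kind.

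Kernels that have the Schur property without the weak maximum principle occur already for the Laplacian. Let $G$ be the Green kernel of the problem
\[ (-\Delta)^{\frac{\alpha}{2}}u=u^q\sigma \quad\text{in } \Omega, \qquad u=0 \quad\text{in } \Omega^c. \]
We call $w\in C^+(\Omega)$ a \textit{Schur weight} if, for every $\sigma\in\M(\Omega)$, the existence of $u\in L^q(\Omega,w\,d\sigma)$ satisfying \eqref{super} is equivalent to
\[ \Vert\G\nu\Vert_{L^q(\Omega,\,w\,d\sigma)}\le\varkappa\int_\Omega w\,d\nu, \quad\forall\,\nu\in\M(\Omega). \]
The weights considered in \cite{QV} are $w=1$ and $w=\min\{1,G(\cdot,x_0)\}$.

\begin{theorem}\label{pde-thm}
Let $n\ge2$, $0<\alpha<n$, $0<q<1$, and $\beta\in\R$.
\begin{enumerate}
\item In $\R^n$, the function $(1+|x|)^\beta$ is a Schur weight if and only if $\beta\ge\alpha-n$.
\item In the unit ball, the function $(1-|x|)^\beta$ is a Schur weight if and only if
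\[ \beta\le\frac{\alpha}{2}-n \qquad\text{or}\qquad \frac{\alpha}{2}-1\le\beta\le\frac{\alpha}{2}. \]
\end{enumerate}
\end{theorem}

For $\beta>0$ in (1), and for $\beta\le\frac\alpha2-n$ in (2), the corresponding weighted form of the weak maximum principle is false (Remark~\ref{no-wmp}). Taking $\beta=0$ in (2), we see that the Green kernel of the ball has the Schur property exactly when $\alpha\le2$. Thus, for $2<\alpha<n$, the comment on balls in the introduction of \cite{QV} applies to the modified kernel, and not to the Green kernel itself.

In Sec.~\ref{weights} we derive Theorem~\ref{pde-thm} from Theorem~\ref{special-thm}. Theorems~\ref{main-thm} and \ref{general-thm} are proved in Sections~\ref{weak} and \ref{strong}. The plan of reaching \eqref{ineq} through a weak type bound for a quotient of potentials is taken from \cite[Lemmas 5.10 and 5.11]{QV}, where that bound comes from equilibrium measures. The main new steps are Lemmas~\ref{key} and \ref{necessity}, both proved by gliding hump constructions. Theorems~\ref{special-thm} and \ref{borel-thm} are proved in Sections~\ref{single} and \ref{trees}.

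\section{Background on kernels and maximum principles}\label{background}

We write $S_\mu$ for the support of $\mu$, $\mu_E$ for its restriction to a Borel set $E$, and $\M(K)$ for the measures in $\M(\Omega)$ supported in $K$. Our convention is $0\cdot\infty=0$. Every finite Borel measure on $\Omega$ is inner regular with respect to compact sets, and by Tonelli's theorem
\[ \int_\Omega\G\nu\,d\mu=\int_\Omega\G^*\mu\,d\nu, \quad \mu,\nu\in\M(\Omega). \]

A kernel is \textit{quasi-symmetric} if $G(x,y)\le a\,G(y,x)$ for some constant $a$ and all $x,y$. It satisfies the \textit{weak maximum principle} if, for some constant $h$ and all $\mu\in\M(\Omega)$,
\[ \G\mu\le1 \ \text{ on } S_\mu \quad\Longrightarrow\quad \G\mu\le h \ \text{ in } \Omega. \]
By monotone convergence it is enough to test compactly supported $\mu$. This is also known as Ugaheri's principle. Versions in which the constant depends on a compact set carrying $\mu$ were studied by Kishi \cite{Ki} and Ohtsuka \cite{O}, in connection with the continuity principle.

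For a continuous function $\psi\ge0$, we name two conditions:
\begin{itemize}
\item[$(N_\psi)$] $\sup_j h_\psi(K_j)<+\infty$ whenever $K_1\subset K_2\subset\cdots$ are nonempty compact sets;
\item[$(W_\psi)$] $\sup_K h_\psi(K)<+\infty$, where $K$ runs over all nonempty compact sets.
\end{itemize}
Constant sequences are allowed, so $(N_\psi)$ implies that every $h_\psi(K)$ is finite. Since $h_\psi\le h_0$, condition $(N_0)$ implies $(N_\psi)$ for every $\psi$. Conditions $(W_0)$ and $(W_1)$ are the weak maximum principles for the kernels $G(y,x)$ and $G(y,x)+1$, respectively.

We say that $\Omega$ has \textit{finite capacity} if $\Vert\mu\Vert\le C\sup_{S_\mu}\G^*\mu$ for all compactly supported $\mu\ne0$. This is so if $\inf G>0$. It is also so if $\Omega$ is compact and $G$ is lower semicontinuous and positive on the diagonal, since then finitely many open sets $U$ with $\inf_{U\times U}G>0$ cover $\Omega$.

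A function $g\in C^+(\Omega)$ is a \textit{reference function} for $G$ if the following Harnack type conditions hold:
\begin{itemize}
\item[(H1)] For each $y\in\Omega$ there is $c>0$ such that $G(\cdot,y)\ge c\,g$ in $\Omega$.
\item[(H2)] For each compact set $K$ there are a compact set $L$ and a constant $C$ such that, for all $y\in K$,
\[ G(x,y)\le C\,g(x) \ \text{ if } x\notin L, \qquad G(x,y)\le C\,G(y,x) \ \text{ if } x\in L. \]
\end{itemize}

We will use two elementary facts about $C^+(\Omega)$. Choose continuous compactly supported functions $0\le\phi_j\le1$ with no common zero, and consider sums $\sum_j c_j\phi_j$ with small $c_j>0$. These show that every lower semicontinuous $f\colon\Omega\to(0,+\infty]$ has a minorant in $C^+(\Omega)$. They also show, after taking the power $1/q$, that $C^+(\Omega)\cap L^q(\Omega,\sigma)\ne\emptyset$ for every $\sigma\in\M(\Omega)$.

Finally, we recall Kolmogorov's inequality. If $\tau$ is a finite measure, $f\ge0$, and $\tau(\{f>t\})\le A/t$ for all $t>0$, then
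\begin{equation}\label{kolm}
\int_\Omega f^q\,d\tau\le q\int_0^\infty\min\Big\{\Vert\tau\Vert,\frac At\Big\}\,t^{q-1}\,dt=\frac{A^q\,\Vert\tau\Vert^{1-q}}{1-q}.
\end{equation}

\section{Modified kernels and solutions in weighted spaces}\label{weights}

In this section we prove Theorem~\ref{pde-thm}, assuming Theorem~\ref{special-thm}(3). The constants implicit in $\lesssim$ and $\approx$ depend only on $n$, $\alpha$ and $\beta$.

In $\R^n$ we may take $G(x,y)=|x-y|^{\alpha-n}$. Put $\rho(x)=1+|x|$ and $g=\rho^{\alpha-n}$.

In the unit ball, put $s=\frac\alpha2$, $\delta(x)=1-|x|$ and $g=\delta^s$. The Green kernel is given by Boggio's formula, which is valid for all $s>0$ \cite{DG}:
\[ G(x,y)=c\,|x-y|^{\alpha-n}\int_0^\theta\frac{t^{s-1}\,dt}{(1+t)^{n/2}}, \qquad \theta=\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2}. \]
Since $\alpha<n$, the integral is comparable to $\min\{1,\theta\}^s$. Let $[x,y]=|x-y|+\delta(x)+\delta(y)$. As $\delta$ is $1$-Lipschitz, $[x,y]^2\approx|x-y|^2+\delta(x)\delta(y)$. Therefore
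\begin{equation}\label{boggio}
G(x,y)\approx g(x)\,g(y)\,H(x,y), \qquad H(x,y)=|x-y|^{\alpha-n}\,[x,y]^{-\alpha}.
\end{equation}
Note that $[x,y]^{-n}\le H(x,y)\le|x-y|^{-n}$. We denote the potential with kernel $H$ by $\HH$.

The Riesz kernel and the kernel $H$ satisfy the weak maximum principle, by the classical nearest point argument. Indeed, let $x'$ be a point of the compact set $S_\mu$ nearest to $x$. For $y\in S_\mu$ we have $|x'-y|\le2|x-y|$, and in the ball also $[x',y]\le2|x'-y|+2\delta(y)\le4[x,y]$. So the potential at $x$ is at most a constant times the potential at $x'$.

\begin{lemma}\label{weight-lemma}
In both cases, $w\in C^+(\Omega)$ is a Schur weight if and only if there is a constant $C$ such that, for all compactly supported $\mu\in\M(\Omega)$,
\begin{equation}\label{star}
\G\mu\le w \ \text{ on } S_\mu, \quad \int_\Omega g\,d\mu\le1 \quad\Longrightarrow\quad \G\mu\le C\,w \ \text{ in } \Omega.
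\end{equation}
Moreover, \eqref{star} implies that $g/w$ is bounded.
\end{lemma}

\begin{proof}
Let $\widetilde G(x,y)=G(x,y)/w(y)$. Then $\widetilde\G(w\nu)=\G\nu$ and $\widetilde\G^*\mu=\G\mu/w$. Multiplication by $w$ is a bijection of $\M(\Omega)$, so $w$ is a Schur weight if and only if $\widetilde G$ has the Schur property.

We have $G(x,y)\gtrsim g(x)g(y)$, because $|x-y|\le\rho(x)\rho(y)$ in $\R^n$ and $[x,y]\le4$ in the ball. This gives (H1) for $\widetilde G$. Condition (H2) follows from the formulas for $G$, its symmetry, and the continuity of $w$. Up to a change of the constant, \eqref{star} is condition $(W_g)$ for $\widetilde G$, and Theorem~\ref{special-thm}(3) applies.

For the last claim, apply \eqref{star} to a small multiple $\mu$ of Lebesgue measure on a closed ball in $\Omega$, and use $\G\mu\gtrsim g\int g\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pde-thm}]
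(1) The boundedness of $g/w$ forces $\beta\ge\alpha-n$. Assume this, and let $\mu$ satisfy the hypotheses of \eqref{star}. Fix $x$, set $R=\rho(x)$, and let $\mu_1,\mu_2,\mu_3$ be the restrictions of $\mu$ to $\{\rho\le R/2\}$, $\{R/2\le\rho\le2R\}$ and $\{\rho\ge2R\}$.

If $\mu_1\ne0$, let $z$ maximize $\rho$ on $S_{\mu_1}$. Then
\[ \Vert\mu_1\Vert\le(2\rho(z))^{n-\alpha}\,\G\mu(z)\lesssim\rho(z)^{n-\alpha+\beta}\le R^{n-\alpha+\beta}. \]
Since $|x-y|\ge R/2$ on $S_{\mu_1}$, we get $\G\mu_1(x)\lesssim R^\beta$. The weak maximum principle gives $\G\mu_2(x)\lesssim R^\beta$, and also $\G\mu_3(x)\lesssim R^\beta$ if $\beta\le0$. If $\beta>0$, we use instead that $|x-y|\ge\rho(y)/2$ on $S_{\mu_3}$, so that $\G\mu_3(x)\lesssim\int g\,d\mu\le1\le R^\beta$. This proves \eqref{star}.

(2) Put $\gamma=s-\beta$ and $d\lambda=g\,d\mu$. By \eqref{boggio} and homogeneity, \eqref{star} is equivalent to
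\begin{equation}\label{star2}
\HH\lambda\le\delta^{-\gamma} \ \text{ on } S_\lambda, \quad \Vert\lambda\Vert\le1 \quad\Longrightarrow\quad \HH\lambda\le C\,\delta^{-\gamma} \ \text{ in } \Omega.
\end{equation}
We must show that this holds exactly for $\gamma\in[0,1]\cup[n,\infty)$. The boundedness of $g/w$ excludes $\gamma<0$.

Let $\gamma\ge0$, let $\lambda$ satisfy the hypotheses of \eqref{star2}, and fix $x$. Let $\lambda_1$ and $\lambda_2$ be the restrictions of $\lambda$ to $\{\delta\ge\delta(x)/2\}$ and $\{\delta\le\delta(x)/2\}$. The weak maximum principle gives $\HH\lambda_1(x)\lesssim\delta(x)^{-\gamma}$. On $S_{\lambda_2}$ we have $|x-y|\ge\delta(x)/2$, and so
\[ \HH\lambda_2(x)\lesssim\int_\Omega p\,d\lambda_2, \qquad p(y)=(|x-y|+\delta(x))^{-n}. \]
If $\gamma\ge n$, the integral is at most $\delta(x)^{-n}\le\delta(x)^{-\gamma}$, and \eqref{star2} follows.

Suppose $0\le\gamma\le1$. By Vitali's lemma there are finitely many disjoint balls $B_i=B(y_i,2\delta(y_i))$, with $y_i\in S_{\lambda_2}$, whose triples $3B_i$ cover $S_{\lambda_2}$. On $3B_i\cap\Omega$ we have $H(y_i,\cdot)\gtrsim\delta(y_i)^{-n}$. Writing $S$ for surface measure, we obtain
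\[ \lambda_2(3B_i\cap\Omega)\lesssim\delta(y_i)^n\,\HH\lambda(y_i)\le\delta(y_i)^{n-\gamma}\lesssim\delta(x)^{1-\gamma}\,S(B_i\cap\partial\Omega). \]
The diameter of $3B_i$ is at most $6\delta(x)$, so any two values of $p$ on $3B_i$ are comparable. Summing over $i$ and using Poisson's formula, we get
\[ \int_\Omega p\,d\lambda_2\lesssim\delta(x)^{1-\gamma}\int_{\partial\Omega}\frac{dS(\zeta)}{|x-\zeta|^n}\approx\delta(x)^{-\gamma}. \]
Thus \eqref{star2} holds in this case too.

Finally, let $\gamma>1$. For $\zeta\in\partial\Omega$ and $0<8\varepsilon\le r\le\frac12$, let $\lambda$ be normalized Lebesgue measure on
\[ D=\{y\in\Omega\colon\ |y-\zeta|\le r,\ \ \varepsilon\le\delta(y)\le2\varepsilon\}, \qquad |D|\approx\varepsilon r^{n-1}. \]
For $x\in D$ and $t\ge\varepsilon$ we have $|D\cap B(x,t)|\lesssim\varepsilon t^{n-1}$. Hence
\[ \int_D H(x,y)\,dy\lesssim\varepsilon^{-\alpha}\int_{B(x,\varepsilon)}|x-y|^{\alpha-n}\,dy+\sum_{j\ge0}\frac{\varepsilon\,(2^j\varepsilon)^{n-1}}{(2^j\varepsilon)^n}\lesssim1. \]
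At the point $x_r=(1-r)\zeta$ we have $[x_r,y]\le4r$ for all $y\in D$. Consequently,
\begin{equation}\label{layer}
\HH\lambda\lesssim\varepsilon^{-1}r^{1-n} \ \text{ on } D, \qquad \HH\lambda(x_r)\ge(4r)^{-n}.
\end{equation}
Since $\gamma>1$, the hypotheses of \eqref{star2} hold once $\varepsilon$ is small enough in terms of $r$. Its conclusion would give $(4r)^{-n}\le Cr^{-\gamma}$ for all $r\le\frac12$, which is false if $\gamma<n$.
\end{proof}

\begin{remark}\label{no-wmp}
For $\beta>0$ in $\R^n$, and for $\beta\le\frac\alpha2-n$ in the ball, \eqref{star} becomes false if the hypothesis $\int g\,d\mu\le1$ is dropped. In other words, the modified kernel $G(x,y)/(w(x)w(y))$ violates the weak maximum principle.
\end{remark}

To see this in $\R^n$, take $d\mu=cR^{\beta-\alpha}\,dx$ on $\{R\le|x|\le2R\}$ with a small fixed $c>0$. Then $\G\mu\le w$ on $S_\mu$, while $\G\mu(0)\to\infty$ as $R\to\infty$. In the ball, take $r=\frac12$ in \eqref{layer}, multiply $\lambda$ by $c\,\varepsilon^{1-\gamma}$, and let $\varepsilon\to0$.

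\section{Weak type estimates}\label{weak}

In this section $G$ is an arbitrary kernel and $\psi\ge0$ is continuous; the case $\psi=0$ is allowed. We first show that $(N_\psi)$ yields a maximum principle with a single constant for all measures absolutely continuous with respect to a given one.

\begin{lemma}\label{key}
Suppose that $(N_\psi)$ holds, and let $\omega\in\M(\Omega)$ be finite. Then there is a constant $h$ such that $\G^*\mu\le h$ in $\Omega$ for every finite measure $\mu\ll\omega$ satisfying
\begin{equation}\label{key-hyp}
\G^*\mu\le1 \quad d\mu\text{-a.e.}, \qquad \int_\Omega(\G\omega+\psi)\,d\mu\le1.
\end{equation}
\end{lemma}

\begin{proof}
Assume that there is no such $h$. We set $t_1=1$ and proceed by induction.

Given $t_j\in(0,1]$, choose a finite $\mu_j\ll\omega$ satisfying \eqref{key-hyp}, and a point $y_j$ with $\G^*\mu_j(y_j)>j/t_j$. By inner regularity and monotone convergence, there are a compact set $L_j\subset\{\G^*\mu_j\le1\}$ and a number $N_j$ such that
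\[ \int_{L_j}\min\{G(x,y_j),N_j\}\,d\mu_j(x)>\frac{j}{t_j}. \]
Since $\mu_j$ is finite and $\mu_j\ll\omega$, there is $\eta_j>0$ such that
\begin{equation}\label{stable}
\int_{L_j\setminus Z}G(x,y_j)\,d\mu_j(x)>\frac{j}{t_j} \quad\text{whenever } \omega(Z)\le\eta_j.
\end{equation}
Next, $\int\G^*\mu_j\,d\omega=\int\G\omega\,d\mu_j\le1$. By Chebyshev's inequality and inner regularity, there is a compact set $C_j$ with
\[ \G^*\mu_j\le\frac1{t_j} \ \text{ on } C_j, \qquad \omega(\Omega\setminus C_j)\le2t_j. \]
We complete the step by setting $t_{j+1}=\min\{t_j/2,\ \eta_j/4\}$.

Now define compact sets
\[ F_j=L_j\cap\bigcap_{i>j}C_i, \qquad K_j=F_1\cup\dots\cup F_j. \]
We have $\omega(L_j\setminus F_j)\le\sum_{i>j}2t_i\le4t_{j+1}\le\eta_j$. So, by \eqref{stable}, the measure $\lambda_j=\frac{t_j}{2}(\mu_j)_{F_j}\in\M(K_j)$ satisfies $\G^*\lambda_j(y_j)>j/2$.

On the other hand, $F_j\subset L_j$, and $F_i\subset C_j$ for $i<j$. Hence $\G^*\lambda_j\le\frac12$ on $K_j$. Also $\int\psi\,d\lambda_j\le\frac12$. It follows that $h_\psi(K_j)>j/2$ for all $j$, which contradicts $(N_\psi)$.
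\end{proof}

The next lemma takes the place of \cite[Lemma 5.10]{QV}. In place of an equilibrium measure, we use the familiar device of discarding the part of a measure on which its potential is large.

\begin{lemma}\label{weak-lemma}
Let $\psi$, $\omega$ and $h$ be as in Lemma~\ref{key}. Let $\tau\ll\omega$ be a finite measure, and let $V$ be a Borel function such that
\[ V>0, \quad V\ge\G\tau+\Vert\tau\Vert\,(\G\omega+\psi) \qquad d\tau\text{-a.e.} \]
Then
\[ \tau(\{\G\nu>tV\})\le\frac{4h}{t}\,\Vert\nu\Vert, \quad\forall\,\nu\in\M(\Omega),\ t>0. \]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and let $E=\{\G\nu>tV\}\cap\{V>\varepsilon\}$. We may assume $\tau(E)>0$. Note that $V$ is finite on $E$. The finite measure $d\lambda=V^{-1}\,d\tau_E$ satisfies
\[ \int_\Omega\G^*\lambda\,d\tau=\int_E\frac{\G\tau}{V}\,d\tau\le\tau(E). \]
By Chebyshev's inequality, the set $F=E\cap\{\G^*\lambda\le2\}$ has $\tau(F)\ge\frac12\tau(E)$. Moreover, $\G^*\lambda_F\le2$ on $F$, and
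\[ \int_\Omega(\G\omega+\psi)\,d\lambda_F\le\frac{\tau(F)}{\Vert\tau\Vert}\le1. \]
Lemma~\ref{key}, applied to $\frac12\lambda_F$, gives $\G^*\lambda_F\le2h$ in $\Omega$. Therefore
\[ \frac t2\,\tau(E)\le t\int_\Omega V\,d\lambda_F\le\int_\Omega\G\nu\,d\lambda_F=\int_\Omega\G^*\lambda_F\,d\nu\le2h\,\Vert\nu\Vert. \]
It remains to let $\varepsilon\to0$.
\end{proof}

\section{Proof of the strong type results}\label{strong}

We first assemble the two main theorems from the lemmas in the subsections below.

\begin{proof}[Proof of Theorem~\ref{general-thm}]
(1)$\Longrightarrow$(2) follows from Lemma~\ref{necessity}. For (2)$\Longrightarrow$(1), given $\sigma$, choose $\psi\in C^+(\Omega)\cap L^q(\Omega,\sigma)$ and apply Lemma~\ref{sufficiency}. For (2)$\Longrightarrow$(3), apply Lemma~\ref{weak-lemma} with $\tau=\omega$ and $V=(1+\Vert\omega\Vert)(\G\omega+\psi)$.

Suppose that (3) holds and $(N_\psi)$ fails for some $\psi\in C^+(\Omega)$. Take $\sigma$ and $u$ from Lemma~\ref{necessity}. Then $d\omega=u^q\,d\sigma$ is finite and $u=\G\omega+\psi$. By (3) and \eqref{kolm},
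\[ \int_\Omega(\G\nu)^q\,d\sigma=\int_\Omega\Big(\frac{\G\nu}{u}\Big)^q\,d\omega\le C\,\Vert\nu\Vert^q. \]
This contradicts Lemma~\ref{necessity}, and so (3)$\Longrightarrow$(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
(1)$\Longleftrightarrow$(2) follows from Theorem~\ref{general-thm} and Lemma~\ref{drop}. The equivalence (1)$\Longleftrightarrow$(3) follows from Lemmas~\ref{gagliardo} and \ref{solution}. Uniqueness is Lemma~\ref{unique}.
\end{proof}

\subsection{Construction of supersolutions}

The first lemma is Gagliardo's argument (\cite{G}; see also \cite[Lemma 5.7]{QV}). We include the proof since our kernels are merely Borel.

\begin{lemma}\label{gagliardo}
If \eqref{ineq} holds, then there is a supersolution $u\in L^q(\Omega,\sigma)$.
\end{lemma}

\begin{proof}
Take $\psi\in C^+(\Omega)\cap L^q(\Omega,\sigma)$ and consider the nondecreasing sequence
\begin{equation}\label{iter}
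u_0=0, \qquad u_{k+1}=\G(u_k^q\sigma)+\psi.
\end{equation}
The numbers $m_k=\int u_k^q\,d\sigma$ satisfy $m_k\le m_{k+1}\le\varkappa^qm_k^q+m_1$. So they are finite and, since $q<1$, bounded. By monotone convergence, $u=\lim u_k$ belongs to $L^q(\Omega,\sigma)$ and $u=\G(u^q\sigma)+\psi$.
\end{proof}

When $(N_\psi)$ fails, we can make the same iteration converge for a measure which violates \eqref{ineq} even on point masses.

\begin{lemma}\label{necessity}
Let $\psi\in C^+(\Omega)$, and suppose that $(N_\psi)$ fails. Then there are $\sigma\in\M(\Omega)$ and $u\in L^q(\Omega,\sigma)$ such that
\[ u=\G(u^q\sigma)+\psi, \qquad \int_\Omega\psi^q\,d\sigma<+\infty, \qquad \sup_{y\in\Omega}\int_\Omega G(x,y)^q\,d\sigma(x)=+\infty. \]
\end{lemma}

\begin{proof}
Let $K_1\subset K_2\subset\cdots$ be compact sets with $\sup_m h_\psi(K_m)=+\infty$. If $h_\psi(K_m)=+\infty$ for some $m$, we replace the sequence with the constant sequence $K_m,K_m,\dots$. Put $A=\bigcup_m K_m$. In either case $\limsup_m h_\psi(K_m)=+\infty$, and $\G^*\mu$ is bounded on $A$ for each measure $\mu$ admitted in the definition \eqref{h-def} of some $h_\psi(K_m)$.

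Set $\varepsilon_1=\frac16$ and $m_0=1$. Given $\varepsilon_j>0$ and $m_{j-1}$, let $M_j=(j/\varepsilon_j)^{1/q}$. Choose $m_j\ge m_{j-1}$, $\mu_j\in\M(K_{m_j})$ and $y_j\in\Omega$ so that
\[ \G^*\mu_j\le1 \ \text{ on } K_{m_j}, \qquad \int_\Omega\psi\,d\mu_j\le1, \qquad \G^*\mu_j(y_j)>M_j. \]
Then put
\[ b_j=\max\Big\{1,\ \sup_A\G^*\mu_j\Big\}<+\infty, \qquad \varepsilon_{j+1}=\frac{\varepsilon_j}{2b_j}. \]
These choices ensure that
\begin{equation}\label{eps}
\sum_{i\ge1}\varepsilon_i\le\frac13, \qquad b_j\sum_{i>j}\varepsilon_i\le2b_j\varepsilon_{j+1}\le\frac16.
\end{equation}

By truncating $G(\cdot,y_j)$ and multiplying by a constant at most $1$, we find a bounded Borel function $0\le f_j\le G(\cdot,y_j)$ with $\int f_j\,d\mu_j=M_j$. Define
\[ d\sigma_j=\varepsilon_jM_j^{q-1}f_j^{1-q}\,d\mu_j, \qquad \sigma=\sum_{j\ge1}\sigma_j. \]
Then
\[ \int_\Omega G(x,y_j)^q\,d\sigma(x)\ge\int_\Omega f_j^q\,d\sigma_j=\varepsilon_jM_j^q=j. \]
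By H\"older's inequality, every Borel function $v\ge0$ satisfies
\begin{equation}\label{holder}
\int_\Omega v^q\,d\sigma_j\le\varepsilon_j\Big(\int_\Omega v\,d\mu_j\Big)^q.
\end{equation}
Taking $v=\psi$ gives $\int\psi^q\,d\sigma\le\frac13$. In particular, $\sigma$ is locally finite.

Let $\mathcal V$ be the set of Borel functions $v\ge0$ with $\int v\,d\mu_j\le2$ for all $j$. If $v\in\mathcal V$, then $\int v^q\,d\sigma_i\le2\varepsilon_i$ for all $i$, by \eqref{holder}. Each $\sigma_i$ is carried by $A$, and by $K_{m_j}$ if $i\le j$. Hence, by \eqref{eps},
\begin{align*}
\int_\Omega\big(\G(v^q\sigma)+\psi\big)\,d\mu_j
&\le\sum_{i\ge1}\int_\Omega(\G^*\mu_j)\,v^q\,d\sigma_i+1\\
&\le2\sum_{i\le j}\varepsilon_i+2b_j\sum_{i>j}\varepsilon_i+1\le2.
\end{align*}
So all the iterates \eqref{iter} lie in $\mathcal V$, and so does their increasing limit $u$. Thus $u=\G(u^q\sigma)+\psi$ and $\int u^q\,d\sigma\le\frac23$.
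\end{proof}

\subsection{Derivation of the inequality}

\begin{lemma}\label{sufficiency}
Let $\psi\in C^+(\Omega)\cap L^q(\Omega,\sigma)$, and suppose that $(N_\psi)$ holds. If there is a supersolution $u\in L^q(\Omega,\sigma)$, then \eqref{ineq} holds.
\end{lemma}

\begin{proof}
The measure $d\omega=u^q\,d\sigma$ is finite, and $\G\omega\le u$ $d\sigma$-a.e. Let $h$ be the constant given by Lemma~\ref{key} for this $\omega$. Up to a $\sigma$-null set, $\Omega$ is the disjoint union of
\[ E_0=\{u>\psi\} \quad\text{and}\quad E_j=\{2^{-j}\psi<u\le2^{1-j}\psi\}, \quad j\ge1. \]

On $E_0$ we have $\G\omega+\psi\le2u$ a.e. So Lemma~\ref{weak-lemma} applies with $\tau=\omega_{E_0}$ and $V=(1+2\Vert\omega\Vert)\,u$. Together with \eqref{kolm}, it gives
\[ \int_{E_0}(\G\nu)^q\,d\sigma=\int_{E_0}\Big(\frac{\G\nu}{u}\Big)^q\,d\omega\le\frac{(4h)^q}{1-q}\,(1+2\Vert\omega\Vert)\,\Vert\nu\Vert^q. \]

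For $j\ge1$, let $d\tau_j=\psi^q\,d\sigma_{E_j}$ and $a_j=2^{-j(1-q)}+\Vert\tau_j\Vert$. Then $\tau_j\le2^{jq}\omega$, and almost everywhere on $E_j$
\[ \G\tau_j\le2^{jq}u\le2\cdot2^{-j(1-q)}\psi, \qquad \G\omega+\psi\le2\psi. \]
So Lemma~\ref{weak-lemma} applies with $\tau=\tau_j$, $V=2a_j\psi$, and the same $h$. By \eqref{kolm} and $\Vert\tau_j\Vert\le a_j$,
\[ \int_{E_j}(\G\nu)^q\,d\sigma=\int_\Omega\Big(\frac{\G\nu}{\psi}\Big)^q\,d\tau_j\le\frac{(8h)^q}{1-q}\,a_j\,\Vert\nu\Vert^q. \]
Since $\sum_j\Vert\tau_j\Vert\le\int\psi^q\,d\sigma$, the series $\sum_j a_j$ converges. Summing over $j$ yields \eqref{ineq}.
\end{proof}

\subsection{Kernels positive on the diagonal}

In this subsection $G$ is lower semicontinuous and $G(x,x)>0$ for all $x$.

\begin{lemma}\label{drop}
Condition $(N_0)$ holds if and only if $(N_\psi)$ holds for all $\psi\in C^+(\Omega)$.
\end{lemma}

\begin{proof}
Only the ``if'' part needs proof. Let $K_1\subset K_2\subset\cdots$ be compact, and let $(y_i)_{i\ge1}$ be a dense sequence in $A=\bigcup_jK_j$. Put $f=\sum_i2^{-i}G(\cdot,y_i)$ on $\overline A$, and $f=+\infty$ elsewhere. This function is lower semicontinuous. It is positive, because $G(x,\cdot)>0$ in a neighborhood of $x$. Choose $\psi\in C^+(\Omega)$ with $\psi\le f$. Let $h=\sup_jh_\psi(K_j)$, and fix $N$ with $2^{-N}h\le\frac12$.

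Let $j$ be so large that $y_1,\dots,y_N\in K_j$, and let $\mu\in\M(K_j)$ satisfy $\G^*\mu\le1$ on $K_j$. By homogeneity, $M=\sup_\Omega\G^*\mu$ satisfies
\[ M\le h\Big(1+\int_\Omega\psi\,d\mu\Big)<+\infty. \]
On the other hand,
\[ \int_\Omega\psi\,d\mu\le\sum_{i\ge1}2^{-i}\,\G^*\mu(y_i)\le1+2^{-N}M. \]
Hence $M\le2h+M/2$, and so $h_0(K_j)\le4h$ for all large $j$. The same argument for a constant sequence shows that $h_0(K)<+\infty$ for every compact $K$. This takes care of the finitely many remaining $j$.
\end{proof}

\begin{lemma}\label{solution}
If there is a supersolution $u\in L^q(\Omega,\sigma)$, then there is a solution in $L^q(\Omega,\sigma)$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 5.8]{QV}, let $v_0=u$ and $v_{k+1}=\G(v_k^q\sigma)$. These functions decrease a.e. to some $v\in L^q(\Omega,\sigma)$, and $v=\G(v^q\sigma)$ a.e. by dominated convergence. We must check that $v>0$ a.e.

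The set $S_\sigma$ is covered by countably many open sets $U$ with $0<\sigma(U)<+\infty$ and $G\ge c_U>0$ on $U\times U$. For such a set, the essential infimum $a$ of $u$ on $U$ is finite, and $a\ge c_U\int_Uu^q\,d\sigma$. This shows both that $a>0$ and that $a\ge c_U\sigma(U)a^q$. So $a\ge b$, where $b=(c_U\sigma(U))^{1/(1-q)}$. Since $c_U\sigma(U)b^q=b$, induction gives $v_k\ge b$ a.e. on $U$ for all $k$. Hence $v\ge b>0$ a.e. on $U$.
\end{proof}

For quasi-metric and quasi-metrically modifiable kernels, uniqueness was obtained in \cite{V2} from bilateral pointwise estimates. Here we use the $L^p$ bounds for quotients of potentials which follow from the weak type estimate by interpolation, as in \cite{V1}.

\begin{lemma}\label{unique}
If $(N_0)$ holds, then any two solutions $u,v\in L^q(\Omega,\sigma)$ coincide $d\sigma$-a.e.
\end{lemma}

\begin{proof}
Let $d\omega=u^q\,d\sigma$ and $P\phi=\G(\phi\,\omega)/u$. The operator $P$ is a contraction on $L^\infty(\omega)$. It is of weak type $(1,1)$, by Lemma~\ref{weak-lemma} with $\psi=0$, $\tau=\omega$ and $V=(1+\Vert\omega\Vert)u$. Put $p_0=q^{-1/2}$. By the Marcinkiewicz and Riesz--Thorin theorems, $P$ is bounded on $L^p(\omega)$ uniformly in $p\ge p_0$.

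The function $f=v/u$ satisfies $f=P(f^q)$ and $f^q\in L^1(\omega)$. Hence $f\in L^{1,\infty}(\omega)\subset L^{qp_0}(\omega)$. If $p\ge p_0$ and $f\in L^{qp}(\omega)$, then $f=P(f^q)\in L^p(\omega)$. By iteration, $f\in L^p(\omega)$ for all finite $p$. H\"older's inequality now gives
\[ \Vert f\Vert_{L^p(\omega)}\le C\,\Vert f^q\Vert_{L^p(\omega)}\le C\,\Vert\omega\Vert^{\frac{1-q}{p}}\,\Vert f\Vert_{L^p(\omega)}^q, \quad p\ge p_0. \]
These norms are therefore bounded as $p\to\infty$, so $f\in L^\infty(\omega)$. Then $\Vert f\Vert_\infty\le\Vert f\Vert_\infty^q$, which means that $v\le u$ a.e. The reverse inequality follows by exchanging $u$ and $v$.
\end{proof}

\section{Reduction to a single inequality}\label{single}

\begin{lemma}\label{reduce}
Let $g\in C^+(\Omega)$. Suppose that $\G\mu/g$ is bounded whenever $\mu$ has compact support and $\G^*\mu$ is bounded. Then $(N_g)$ is equivalent to $(W_g)$.
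\end{lemma}

\begin{proof}
Clearly $(W_g)$ implies $(N_g)$. Suppose that $(N_g)$ holds and $(W_g)$ fails. Then there are compactly supported measures $\mu_j$ with
\[ \sup_{S_{\mu_j}}\G^*\mu_j+\int_\Omega g\,d\mu_j\le1, \qquad \sup_\Omega\G^*\mu_j>j. \]
Each $\G^*\mu_j$ is bounded, since $h_g(S_{\mu_j})<+\infty$. Hence each $\G\mu_j/g$ is bounded. Choose $c_j>0$ so small that $\omega=\sum_jc_j\mu_j$ is finite and $\G\omega\le g$. Then $\mu_j\ll\omega$, and $\frac12\mu_j$ satisfies \eqref{key-hyp} with $\psi=g$. Lemma~\ref{key} gives $\G^*\mu_j\le2h$ for all $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{special-thm}]
(1) By Lemmas~\ref{gagliardo}, \ref{necessity} and \ref{sufficiency} with $\psi=1$, the equivalence holds for all finite $\sigma$ if and only if $(N_1)$ holds. Since $\G\mu\le a\,\G^*\mu$, Lemma~\ref{reduce} shows that $(N_1)$ is equivalent to $(W_1)$. This is the weak maximum principle for $G(y,x)+1$, or equivalently for the comparable kernel $G(x,y)+1$.

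If $\Omega$ has finite capacity, then $h_0(K)\le(1+C)\,h_1(K)$ for all $K$. So the Schur property implies $(W_0)$, which by quasi-symmetry is the weak maximum principle for $G$. The converse follows from Theorem~\ref{general-thm}.

(2) By the reflection $x\mapsto-x$, the weak maximum principle for $G$ is equivalent to $(W_0)$. In view of Theorem~\ref{main-thm}, it suffices to show that $(N_0)$ fails if $(W_0)$ does. Choose compactly supported $\mu_j$ with $\G^*\mu_j\le1$ on $S_{\mu_j}$ and $\sup\G^*\mu_j>j$. Each $\G^*\mu_j$ tends to zero at infinity. We can therefore translate the measures one after another so that $\G^*\mu_j\le1$ on $K_j=S_{\mu_1}\cup\dots\cup S_{\mu_j}$. Then $h_0(K_j)>j$.

(3) Condition (H2) implies the hypothesis of Lemma~\ref{reduce}. Indeed, for $\mu\in\M(K)$ we have $\G\mu\le C\Vert\mu\Vert\,g$ outside $L$, and $\G\mu\le C\,\G^*\mu$ on $L$, where $g$ is bounded below. So the Schur property implies $(W_g)$, by Theorem~\ref{general-thm}.

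Conversely, assume $(W_g)$, and let $K_1\subset K_2\subset\cdots$ be compact. Pick $y\in K_1$, and let $c$ be as in (H1). For $\mu\in\M(K_j)$ we have
\[ c\int_\Omega g\,d\mu\le\G^*\mu(y)\le\sup_{K_j}\G^*\mu. \]
Hence $h_0(K_j)\le(1+c^{-1})\,h_g(K_j)$. So $(N_0)$ holds, and Theorem~\ref{general-thm} gives the Schur property.
\end{proof}

\section{No Borel criterion: a family of examples}\label{trees}

To prove Theorem~\ref{borel-thm}, we identify $\Omega$ with the set of finite sequences of natural numbers, including the empty sequence. We write $|x|$ for the length of $x$, and $x\prec y$ if $x$ is a proper initial segment of $y$. A \textit{tree} is a subset of $\Omega$ closed under taking initial segments. It is \textit{well-founded} if it contains no infinite chain $x_1\prec x_2\prec\cdots$. Trees form a closed subset of $\{0,1\}^\Omega$, and it is classical that the set of well-founded trees is not Borel \cite[Sec.~27.A]{Ke}.

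For a tree $T$, define
\[ G_T(x,y)=\begin{cases}0, & \text{if $x,y$ are nonempty elements of $T$, and $x\prec y$ or $y\prec x$},\\ 1, & \text{otherwise}.\end{cases} \]
This kernel is symmetric and equals $1$ on the diagonal. Each of its entries depends on at most two coordinates of $T$, so the map $T\mapsto G_T$ is continuous. Theorem~\ref{borel-thm} therefore follows from the next lemma.

\begin{lemma}
The kernel $G_T$ has the Schur property if and only if $T$ is well-founded.
\end{lemma}

\begin{proof}
We use Theorem~\ref{main-thm}; compact sets are now finite. Evaluating at the empty sequence, we see that $\sup_\Omega\G_T\mu=\Vert\mu\Vert$. So $h_0(K)$ is the supremum of $\Vert\mu\Vert$ over all $\mu\in\M(K)$ with $\G_T\mu\le1$ on $K$. Such a measure gives mass at most $1$ to each point. In particular, $h_0(K)$ is finite.

Suppose that $T$ contains an infinite chain $x_1\prec x_2\prec\cdots$, where we may take $x_1$ nonempty. The counting measure on $K_j=\{x_1,\dots,x_j\}$ has potential $1$ on $K_j$. Hence $h_0(K_j)\ge j$, and the Schur property fails.

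Conversely, suppose that the Schur property fails. Then there are finite sets $K_1\subset K_2\subset\cdots$ with $\limsup_jh_0(K_j)=+\infty$. Let $x\in A=\bigcup_jK_j$. Choose $j$ and $\mu\in\M(K_j)$ such that
\[ x\in K_j, \qquad \G_T\mu\le1 \ \text{ on } K_j, \qquad \Vert\mu\Vert>1+|x|. \]
The set $\{y\colon G_T(x,y)=1\}$ has mass $\G_T\mu(x)\le1$, and the set $\{y\colon y\prec x\}$ has mass at most $|x|$. So some $y\in K_j$ lies in neither set, which means that $y\in T$ and $x\prec y$. Thus every element of $A$ has a proper extension in $A\cap T$. Repeating this step produces an infinite chain in $T$.
\end{proof}

\end{document}
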